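\documentclass[11pt, a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Spanning forests, a telescoping sum\\ and well distributed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Avena and Gaudilli\`ere showed that, for an irreducible Markov process on $n$ points and any $m\le n$, the roots of a random spanning forest with $m$ trees form a target whose mean hitting time is the same from every starting point. We give a short self-contained proof of their hitting-time theorem in full generality, with site-dependent and infinite killing rates and with the spectral formulas. It rests on one fact: the increments of a function telescope along a path and cancel around a cycle. It needs no loop-erased walks, no Green's function and no prior form of the matrix-tree theorem. For targets of given size we add a second proof, without forests, which consists of a column operation and Cramer's rule.
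\end{abstract}

\section{A random target and a measure on forests}

\subsection{Targets that are equally far from all points}\label{problem}

Take three sites in a row and a walker who jumps to each neighbouring site at rate $1$. We wish to mark two sites at random so that the mean time needed to reach a mark does not depend on where the walker starts. The walker has to wait only when starting from the unmarked site, for a mean time $1$ if it is an end point and $1/2$ if it is the middle. It is therefore enough to leave the three sites unmarked with probabilities $1/4$, $1/2$ and $1/4$. The mean hitting time is then $1/4$ from everywhere.

Two questions come with this example.
\begin{itemize}
\item Can the same be done with $m$ marks for any irreducible process on $n$ sites?
\item What is the common value of the mean hitting time?
\end{itemize}
For $m=1$ the answers are the stationary law and Kemeny's constant~\cite{KS60}. Avena and Gaudilli\`ere~\cite{AG13,AG18} answered both questions for every $m$ by marking the roots of a random forest. The aim of this note is to simplify the proof of their theorem.

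\subsection{Rooted forests and their weights}\label{setting}

Let $X$ be an irreducible Markov process, not necessarily reversible, on a set $\cX$ of size $n$, with generator
\begin{equation}
(Lf)(y)=\sum_{z\ne y}w(y,z)\,[f(z)-f(y)],\qquad y\in\cX .
\end{equation}
Let $\cE$ be the set of oriented edges $e=(e_-,e^+)$, $e_-\neq e^+$, with positive rate $w(e)$. The weight of a set $\gamma\subset\cE$ is $w(\gamma)=\prod_{e\in\gamma}w(e)$.

A \emph{forest} is a set $\phi\subset\cE$ with no oriented cycle and with at most one edge out of each site. Its set of \emph{roots} $\rho(\phi)$ consists of the sites with no outgoing edge. Following the edges of $\phi$ from a site $x$ leads to a root, which we call $r_x(\phi)$. We write $\cF$ for the set of forests, and
\begin{equation}
Z_R=\sum_{\phi\in\cF:\,\rho(\phi)=R}w(\phi),\qquad R\subset\cX .
\end{equation}
If $R\ne\emptyset$, then $Z_R>0$: choose at each site outside $R$ the first edge of a shortest path to $R$.

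\begin{definition}{\bf (Forest measures~\cite{AG13})}
Let $Q=(q(y))_{y\in\cX}$ be a family of killing rates in $[0,\infty]$, not all zero, and let $S=\{y:q(y)=\infty\}$. Set
\begin{equation}
c_Q(R)=\one_{\{S\subset R\}}\prod_{y\in R\setminus S}q(y),\qquad
w_Q(\phi)=w(\phi)\,c_Q(\rho(\phi)),\qquad
Z_Q=\sum_{\phi\in\cF}w_Q(\phi)>0 .
\end{equation}
We denote by $\Phi_Q$ a random forest with law $w_Q/Z_Q$. In the \emph{standard case} $q(y)\equiv q\in(0,\infty)$ we write $\Phi_q$.
\end{definition}

\noindent{\bf Remark:} We will use the relation
\begin{equation}\label{cancel}
c_Q(R)/q(y)=c_Q(R\setminus\{y\}),\qquad y\in R .
\end{equation}
When $q(y)=\infty$ both sides vanish, with $1/\infty=0$. When $q(y)=0$ we take \eqref{cancel} as the meaning of division by $q(y)$: the factor $q(y)$ is cancelled from the weight before it is set to zero. Some such convention is needed for formula \eqref{general} below to make sense, and this one agrees with the limit $q(y)\downarrow0$.

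\subsection{Results and plan}

\subsubsection{Main results}

\noindent{\bf Random target:} We prove all the formulas of the hitting-time theorem of \cite[Section~4]{AG13}, restated here as Theorem~\ref{main}. In particular, the mean hitting time of $\rho(\Phi_q)$, given that there are $m$ roots, equals $a_{m+1}/a_m$ from any starting point, where $a_k$ is the coefficient of $q^k$ in $\det(q-L)$. The other results of \cite{AG13} are not considered here.

\smallskip\noindent{\bf One identity instead of two theorems:} The proof in \cite{AG13} sums over root sets a formula of Freidlin and Wentzell~\cite{FW98} for the mean hitting time of a fixed set, and obtains the spectral expressions from Kirchhoff's theorem. We keep this short final summation. The work lies in the two inputs, which \cite{AG13} derives from Marchal's formula for loop-erased walks~\cite{M00}, Wilson's algorithm, a formula for hitting distributions and a Green's function computation. We replace all of this by Lemma~\ref{telescope}, an identity for an arbitrary test function with a one-paragraph proof. Each input follows from one choice of the test function.

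\smallskip\noindent{\bf An answer without forests:} The questions of Section~\ref{problem} need even less. Proposition~\ref{cramer} answers them in a few lines of linear algebra, with neither of the two inputs.

\subsubsection{Plan of the paper}

Section~\ref{identity} contains the telescoping identity, its two corollaries and a comparison with earlier proofs. Section~\ref{hitting} completes the proof of the theorem and then gives the independent algebraic argument.

\subsubsection{Notation and elementary facts}

\begin{description}
\item[\em Hitting times] $E_x$ is the expectation for $X$ started at $x$, while $\PP$ and $\EE$ refer to the forest. For $R\ne\emptyset$ we set $T_R=\inf\{t\ge0:X(t)\in R\}$ and $h_R(x)=E_x[T_R]<\infty$. Conditioning on the first jump gives
\begin{equation}\label{firststep}
h_R=0\ \text{ on } R,\qquad -Lh_R=1\ \text{ on } R^c .
\end{equation}
This is the only property of the process that the proof of Theorem~\ref{main} uses.

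\item[\em Matrices] $[M]_A$ is the principal submatrix of $M$ indexed by $A$, and $\det_A(M)$ is its determinant, with $\det_\emptyset(M)=1$. We set $D_R=\det_{R^c}(-L)$. Expanding in principal minors,
\begin{equation}\label{charpoly}
\det(q-L)=\sum_{k=0}^{n}a_kq^k,\qquad a_k=\sum_{|R|=k}D_R ,
\end{equation}
and we put $a_{n+1}=0$. The eigenvalues of $-L$, possibly complex, are $\lambda_0=0,\lambda_1,\dots,\lambda_{n-1}$.
\end{description}

\section{Summing increments along a forest}\label{identity}

\subsection{The telescoping identity}

For $x\in\cX$ and $R\subset\cX$ let
\begin{equation}
\cF^x_R=\bigl\{\psi\in\cF:\ \rho(\psi)\setminus\{r_x(\psi)\}=R\bigr\}.
\end{equation}
These are the forests with one tree rooted at each site of $R$ and one extra tree, which contains $x$.

\begin{lemma}\label{telescope}{\bf (Telescoping identity)}
For every $x\in\cX$, $R\subset\cX$ and $f:\cX\to\mathbb R$ vanishing on $R$,
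\begin{equation}\label{key}
Z_R\,f(x)=\sum_{\psi\in\cF^x_R}w(\psi)\,(-Lf)\bigl(r_x(\psi)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By the definition of $L$, the right-hand side is the sum of
\[
w(\psi\cup\{e\})\,[f(e_-)-f(e^+)]
\]
over $\psi\in\cF^x_R$ and over the edges $e$ out of $r_x(\psi)$. Group the terms according to $\gamma=\psi\cup\{e\}$, a set with exactly one edge out of each site of $R^c$ and none out of $R$. Given such a $\gamma$, an edge $e\in\gamma$ occurs if and only if $\gamma\setminus\{e\}$ is a forest in which $x$ has root $e_-$. This means that $e$ lies on every cycle of $\gamma$ and is met when following $\gamma$ from $x$.
\begin{itemize}
\item If $\gamma$ has no cycle, it is a forest with root set $R$. The edges that occur form its path from $x$ to $R$, and their increments add up to $f(x)$.
\item If $\gamma$ has a single cycle and $x$ leads to it, the edges that occur form this cycle, and their increments add up to $0$. If $x$ does not lead to it, or if there are several cycles (necessarily disjoint), no edge occurs.
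\end{itemize}
The total is $Z_Rf(x)$.
\end{proof}

\subsection{Two test functions}

\begin{corollary}\label{FW}{\bf (Freidlin and Wentzell~\cite{FW98})}
For $x\in\cX$ and $R\neq\emptyset$,
\begin{equation}\label{FWformula}
Z_R\,h_R(x)=\sum_{\psi\in\cF^x_R}w(\psi).
\end{equation}
\end{corollary}

\begin{proof}
Take $f=h_R$ in \eqref{key} and use \eqref{firststep}.
\end{proof}

\begin{corollary}\label{Kirchhoff}{\bf (Kirchhoff's theorem for oriented forests)}
For all $R\subset\cX$, $Z_R=D_R$. Hence $a_k$ is the total weight of the forests with $k$ roots.
\end{corollary}

\begin{proof}
For $x\notin R$, let $f$ be column $x$ of the adjugate of $[-L]_{R^c}$, extended by $0$ on $R$. Then $f(x)=D_{R\cup\{x\}}$ and $-Lf=D_R\one_{\{x\}}$ on $R^c$, so that \eqref{key} reads
\[
Z_R\,D_{R\cup\{x\}}=D_R\,Z_{R\cup\{x\}} .
\]
Since $Z_{R\cup\{x\}}>0$ and $Z_\cX=D_\cX=1$, the claim follows by downward induction on $|R|$.
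\end{proof}

\noindent{\bf Remarks:} Both corollaries are classical, and in matrix form \eqref{key} is the known forest formula for the inverse of $[-L]_{R^c}$. What we propose is the proof, which we have not met in the literature. Besides the derivation in \cite{AG13}, the closest earlier arguments are of two kinds.

Those of the first kind start from the all-minors matrix-tree theorem~\cite{Ch82}, which already contains the forest formula for the inverse; see \cite[Section~1]{PT18} and, recently, \cite{NG26}.

Those of the second kind verify that a forest sum, as a function of the starting point, solves a Dirichlet problem, and conclude by uniqueness. They compare the sums at neighbouring starting points through an edge-exchange bijection. Catoni~\cite{C99} does this for the Green's function, and Khodabandehlou, Maes and Neto\v{c}n\'y~\cite{KMN23} for the hitting time of a point. Pitman and Tang~\cite[Section~2]{PT18} do it for hitting distributions, and then reach \eqref{FWformula} through a second forest identity and a decomposition of the Green's function.

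In Lemma~\ref{telescope} the starting point stays fixed and $L$ acts on the test function instead of the forest sum. There is then no exchange of edges to construct and no uniqueness to invoke. Since the test function is arbitrary, Kirchhoff's theorem comes from the same identity.

The ingredients of the proof are old. Adding an edge at a root and sorting by the resulting graph is the device of Wentzell and Freidlin's proof of the Markov chain tree theorem, recalled in \cite[Section~3]{PT18}. Following the path from $x$ in a random tree is familiar from Kirchhoff's formula for electrical currents~\cite{K47}. Cancellation around a cycle is also what removes the cyclic terms in multilinear proofs of the matrix-tree theorem. Finally, the ratios $D_{R\cup\{x\}}/D_R$ of the last proof are those which appear in the analysis of Wilson's algorithm in \cite{M00}.

\section{Hitting times of the root set}\label{hitting}

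\subsection{The hitting-time formulas}

\begin{theorem}\label{main}{\bf (Avena and Gaudilli\`ere~\cite{AG13})}
For every $x\in\cX$,
\begin{equation}\label{general}
\EE\bigl[E_x[T_{\rho(\Phi_Q)}]\bigr]
=\sum_{y\in\cX}\frac1{q(y)}\Bigl[\PP\bigl(r_x(\Phi_Q)=y\bigr)-\PP\bigl(\rho(\Phi_Q)=\{y\}\bigr)\Bigr].
\end{equation}
In the standard case,
\begin{equation}\label{standard}
\EE\bigl[E_x[T_{\rho(\Phi_q)}]\bigr]
=\frac{1-\PP(|\rho(\Phi_q)|=1)}{q}
=\frac1q\Bigl(1-\prod_{i=1}^{n-1}\frac{\lambda_i}{q+\lambda_i}\Bigr),
\end{equation}
and, for $1\le m\le n$,
\begin{equation}\label{conditioned}
\EE\Bigl[E_x[T_{\rho(\Phi_q)}]\Bigm||\rho(\Phi_q)|=m\Bigr]
=\frac{\PP(|\rho(\Phi_q)|=m+1)}{q\,\PP(|\rho(\Phi_q)|=m)}
=\frac{a_{m+1}}{a_m}.
\end{equation}
In particular, \eqref{standard} and \eqref{conditioned} do not depend on $x$.
\end{theorem}

\begin{proof}
Every forest with at least two roots belongs to $\cF^x_R$ for exactly one non-empty $R$. Multiplying \eqref{FWformula} by an arbitrary function $c(R)$ and summing over $R\neq\emptyset$, we get
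\begin{equation}\label{summed}
\sum_{\phi\in\cF}w(\phi)\,c(\rho(\phi))\,h_{\rho(\phi)}(x)
=\sum_{\psi:\,|\rho(\psi)|\ge2}w(\psi)\,c\bigl(\rho(\psi)\setminus\{r_x(\psi)\}\bigr).
\end{equation}

Take $c=c_Q$. By \eqref{cancel}, the right-hand side is the sum of $w_Q(\psi)/q(r_x(\psi))$ over the forests with at least two roots. Sorting them by $y=r_x(\psi)$ and dividing by $Z_Q$ gives \eqref{general}. In the standard case this is the first equality of \eqref{standard}. The second one holds because, by Corollary~\ref{Kirchhoff},
\begin{equation}\label{rootnumber}
\PP(|\rho(\Phi_q)|=k)=\frac{a_kq^k}{\det(q-L)},
\end{equation}
where $\det(q-L)=q\prod_{i\ge1}(q+\lambda_i)$ and so $a_1=\prod_{i\ge1}\lambda_i$.

Now take $c(R)=\one_{\{|R|=m\}}$. The right-hand side of \eqref{summed} is the total weight $a_{m+1}$ of the forests with $m+1$ roots. Given that it has $m$ roots, $\Phi_q$ has law $w(\cdot)/a_m$. The conditional mean is therefore $a_{m+1}/a_m$, and \eqref{rootnumber} gives the middle expression in \eqref{conditioned}.
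\end{proof}

\noindent{\bf Remark:} With $q=\infty$ on $R$ and $q=0$ elsewhere, \eqref{general} is exactly \eqref{FWformula}. Any proof of the whole theorem must thus establish the formula of Freidlin and Wentzell. This formula can however be avoided if one only wants to answer the questions of Section~\ref{problem}, as we now show.

\subsection{An algebraic proof for targets of given size}

The next argument is independent of Section~\ref{identity}. By Corollary~\ref{Kirchhoff}, the law that it produces is that of the root set in \eqref{conditioned}.

\begin{proposition}\label{cramer}{\bf (Random target from Cramer's rule)}
For $1\le m\le n$, the numbers $D_R/a_m$, $|R|=m$, form a probability law, and for every $x\in\cX$
\begin{equation}\label{minors}
\sum_{|R|=m}\frac{D_R}{a_m}\,E_x[T_R]=\frac{a_{m+1}}{a_m}.
\end{equation}
\end{proposition}

\begin{proof}
For $R\ne\emptyset$, the maximum principle shows that $\det_{R^c}(q-L)$ does not vanish for $q\ge0$. It is positive for large $q$, so $D_R>0$, and the first claim follows from \eqref{charpoly}.

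Let $B(q)$ be the matrix $q-L$ with column $x$ replaced by a column of ones. Each row of $q-L$ adds up to $q$. Adding all the other columns to column $x$, and then expanding in principal minors, we get
\begin{equation}\label{column}
\det(q-L)=q\det B(q)=q\sum_{R\not\ni x}q^{|R|}\,{\det}_{R^c}B(0).
\end{equation}
For non-empty $R\not\ni x$, Cramer's rule for the system \eqref{firststep} says that $\det_{R^c}B(0)=D_Rh_R(x)$. For $R\ni x$ we have $h_R(x)=0$. Comparing the coefficients of $q^{m+1}$ in \eqref{column} gives \eqref{minors}.
\end{proof}

\noindent{\bf Remarks:} Related identities for the mean inverse of a principal submatrix, drawn with probability proportional to its determinant, appear for positive matrices in randomized optimization~\cite{MDK19,RK19}.

The proof of \eqref{column} only uses that all rows have the same sum, so it also applies to $s-L$ for $s>0$. The solution of $[s-L]_{R^c}u=1$ is $u(y)=E_y[1-e^{-sT_R}]/s$, and we find that
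\[
\sum_{|R|=m}{\det}_{R^c}(s-L)\,\frac{1-E_x[e^{-sT_R}]}{s}
\]
is the coefficient of $q^m$ in $\prod_{i\ge1}(q+s+\lambda_i)$, whatever $x$ is. For $m=1$ and in discrete time, an identity of this kind is due to Fredes and Marckert~\cite{FM25}.

\begin{thebibliography}{99}

\bibitem{AG13} L.~Avena and A.~Gaudilli\`ere, Random spanning forests, Markov matrix spectra and well distributed points, arXiv:1310.1723.

\bibitem{AG18} L.~Avena and A.~Gaudilli\`ere, Two applications of random spanning forests, \emph{J. Theoret. Probab.} 31 (2018), 1975--2004.

\bibitem{C99} O.~Catoni, Simulated annealing algorithms and Markov chains with rare transitions, \emph{S\'eminaire de Probabilit\'es} 33 (1999), 69--119.

\bibitem{Ch82} S.~Chaiken, A combinatorial proof of the all minors matrix tree theorem, \emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 319--329.

\bibitem{FM25} L.~Fredes and J.-F.~Marckert, A combinatorial perspective on the Kemeny constant and more, arXiv:2510.26207.

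\bibitem{FW98} M.~I.~Freidlin and A.~D.~Wentzell, \emph{Random Perturbations of Dynamical Systems}, 2nd ed., Springer, 1998, Chapter~6, Lemma~3.3.

\bibitem{KS60} J.~G.~Kemeny and J.~L.~Snell, \emph{Finite Markov Chains}, Van Nostrand, 1960.

\bibitem{KMN23} F.~Khodabandehlou, C.~Maes and K.~Neto\v{c}n\'y, On the Poisson equation for nonreversible Markov jump processes, arXiv:2310.19219.

\bibitem{K47} G.~Kirchhoff, \"Uber die Aufl\"osung der Gleichungen, auf welche man bei der Untersuchung der linearen Vertheilung galvanischer Str\"ome gef\"uhrt wird, \emph{Ann. Phys. Chem.} 72 (1847), 497--508.

\bibitem{M00} P.~Marchal, Loop-erased random walks, spanning trees and Hamiltonian cycles, \emph{Electron. Commun. Probab.} 5 (2000), 39--50.

\bibitem{MDK19} M.~Mutn\'y, M.~Derezi\'nski and A.~Krause, Convergence analysis of block coordinate algorithms with determinantal sampling, arXiv:1910.11561.

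\bibitem{NG26} K.-M.~Nam and J.~Gunawardena, Algebraic formulas for first-passage times of Markov processes in the linear framework: generalising the work of Hill and Kac, arXiv:2608.08375.

\bibitem{PT18} J.~Pitman and W.~Tang, Tree formulas, mean first passage times and Kemeny's constant of a Markov chain, \emph{Bernoulli} 24 (2018), 1942--1972.

\bibitem{RK19} A.~Rodomanov and D.~Kropotov, A randomized coordinate descent method with volume sampling, arXiv:1904.04587.

\end{thebibliography}

\end{document}
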